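# Longest Common Substring in Small Space, below $n^2/(sL)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let two read-only strings of total length $n$ have a longest common substring of length $L$. For $s\ge\log^3 n$, we find such a substring deterministically in $O(s)$ words and $O\big(\frac{n^2}{sL\log n}+n\log n\big)$ time. This improves the leading term of the tradeoff of Ben-Nun, Golan, Kociumaka and Kraus by a factor of $\log^2 n\log^* n$. The main tool is a deterministic family of synchronizing anchors that need not be stored, because any part of it can be recomputed locally in linear time. For strings without long internal repeats, we also obtain a polynomial speed-up using randomization.

## 1. Introduction

The input consists of two read-only documents $S_1,S_2$ of total length $n$ over an integer alphabet of size $n^{O(1)}$. We use a word RAM with $\Theta(\log n)$-bit words and count only working space. Let $L$ be the length of a longest common substring (LCS). In running times, read $L=0$ as $L=1$.

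### Previous results

The known bounds for $O(s)$ words are as follows.

| Source | Time | Type |
|---|---|---|
| Kociumaka, Starikovskaya, Vildhøj [12] | $O(n^2/s)$ | deterministic |
| Ben-Nun et al. [3], Theorem 1 | $O\big(\frac{n^2\log n\log^*n}{sL}+n\log n\big)$ | deterministic |
| [3], Theorem 1 | $O\big(\frac{n^2\log n}{sL}+n\log n\big)$ | Las Vegas |
| [3], Theorem 2 | $O(n^2/L)$, already for $s=O(1)$ | deterministic |

Kosolobov and Sivukhin [13] later constructed partitioning sets and sparse suffix trees deterministically in $O(s)$ words and $O(n\log_s n)$ time, for $s=\Omega(\log^2 n)$. Substituting these into [3] lowers the leading term to $O(n^2/(sL))$ when $s\ge n^{\varepsilon}$ and $L\ge\log n$. We count that consequence as known. Bathie, Charalampopoulos and Starikovskaya [2] obtain $\tilde O(n^2/s)$ time, for $s=\tilde\Omega(\sqrt n)$, in the more restrictive asymmetric streaming model. We know of no earlier worst-case bound below $n^2/(sL)$.

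### New results

**Theorem 1.** For $\log n\le s\le n$, an LCS can be found deterministically in $O(s)$ words and time
$$O\!\left(\frac{n^2}{sL\cdot\min\{\log n,\;s^{1/3}\}}+n(\log\log n)^2+\frac{n\log n}{L}\right).$$
The algorithm does not need to know $L$.

This bound is never worse than either bound in Theorem 1 of [3]. It is $o(n^2/(sL))$, and so beats all the bounds above, whenever $sL=o(n/\log n)$. For $s\ge\log^3 n$, the leading term improves:

- the deterministic tradeoff of [3] by a factor of $\log^2 n\log^*n$;
- the randomized tradeoff of [3] by a factor of $\log^2 n$;
- the bound obtained using [13] by a factor of $\log n$.

In the omitted range $s<\log n$, Theorem 1 of [3] is already superseded by that paper's constant-space algorithm.

The worst-case gain in Theorem 1 is polylogarithmic. For a restricted class of inputs we obtain a polynomial gain. Here $\tilde O$ hides factors polylogarithmic in $n$.

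**Theorem 2.** Suppose $L\ge1$ and no string of length $\lceil L/4\rceil$ occurs twice in the same document. For $1\le s\le n$, a Monte Carlo algorithm using $\tilde O(s)$ space finds an LCS in $\tilde O\big(n+n^{3/2}/\sqrt{sL}\big)$ time with high probability.

### Approach and credit

The algorithm of [3] processes $O(s)$ anchors at a time, storing each in a word. We process $\Omega(s\log n)$ anchors at a time and recompute them when needed. This requires two new ingredients: locally computable deterministic anchors (Section 3), and a reduction from finding the best anchor pair to three sorted passes (Section 5).

The anchor framework, the treatment of periodic strings, and the splitting into pairs of pieces come from [3]. Our anchors combine minimizers [18, 19] with the first-differing-bit idea of Cole and Vishkin [5]. Following a few such rounds by a global thinning step is also the plan of [13], which uses different procedures for both steps. Section 4 adapts the sorting method of Pagter and Rauhe [15] and the navigation piles of [7].

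## 2. Tools

Intervals consist of integers, positions start at $0$, and $n$ is sufficiently large. We pad each document on both sides, implicitly and infinitely, with its own fresh letter. This creates no new common substrings.

We use the following deterministic results.

- **(F1)** Pattern matching takes linear time and $O(1)$ words [6]. So does deciding whether the smallest period of $X$ is at most $|X|/2$, and computing it if so [10, Lemma 6].
- **(F2)** Given an interval $I$, some $i\in I$ minimizing $S[i,i+m)$ lexicographically can be found in $O(|I|+m)$ time and $O(1)$ words. To do so, run Duval's Lyndon factorization algorithm [8] on $S[\min I,\max I+m)$. The factors start exactly at the suffixes smaller than all earlier suffixes, so the last factor start in $I$ is an answer.
- **(F3)** The most significant bit of a word can be found in constant time [11]. A set of $\log^{O(1)}n$ words supports insertion, search and rank in constant time and linear space [16].
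- **(F4)** A string of length $m$ over $[0,m)$ can be preprocessed in $O(m)$ time and words for constant-time longest common prefix queries on its suffixes. This uses a suffix tree [9] with lowest common ancestor queries.
- **(F5)** A search tree on $m$ strings of length $O(\ell)$, given by references, takes $O(m)$ words and $O(\ell+\log m)$ time per operation [1].
- **(F6)** Given two sets of at most $m$ pairs of strings, and the compact trie of these strings, one can maximize $\operatorname{lcp}(P_1,Q_1)+\operatorname{lcp}(P_2,Q_2)$ over $(P_1,P_2)$ in the first set and $(Q_1,Q_2)$ in the second. This takes $O(m\log m)$ time and $O(m)$ words ([4, Lemma 3]; see [3] for the space bound).

## 3. Locally computable anchors

**Theorem 3.** Let $\ell\le n$ be a power of two. There is $\gamma=\Theta(\ell)$ with the following property. Call the multiples of $\gamma$ in $[0,|S_c|]$ the *grid points* of $S_c$. After deterministic preprocessing in $O(n\log\log n)$ time and $O(\log n)$ words, each grid point $v$ has a list $A(v)$ of positions, called *anchors*, such that:

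1. Any list $A(v)$ can be computed in $O(\ell)$ time and $O(\log n)$ words. Its entries lie within $O(\ell)$ of $v$.
2. We have $|A(v)|=O(\log\log n)$ and $\sum_v(1+|A(v)|)^2=O(n/\ell)$, where the sum covers both documents.
3. Every common substring $W$ with $\ell\le|W|\le2\ell$ has occurrences at some $i_1$ in $S_1$ and $i_2$ in $S_2$, and an offset $d\in[0,|W|]$, such that $i_1+d$ and $i_2+d$ are anchors.

For $\ell<2^{18}$, take $\gamma=1$ and $A(v)=\{v\}$. From now on, let
$$\gamma=\ell/256,\qquad \tau=20\gamma,\qquad \kappa=128\gamma,$$
and let $S$ be either document.

### 3.1 Reducing the range of a sliding minimum

The *key* at position $i$ is $K_i=S[i,i+\kappa)$. Writing letters in fixed-width binary makes each key a string of $b_0=O(\kappa\log n)$ bits. Define
$$f_0(u)=\min_{i\in[u,u+\tau)}K_i,\qquad w_0=\tau.$$
For $j=1,\dots,5$, put $w_j=\gamma/4^j$. Let $f_j(u)$ be the length, in bits, of the longest common prefix of
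$$f_{j-1}(u),\ f_{j-1}(u+1),\ \dots,\ f_{j-1}(u+w_j).$$
Write $f_j(u)$ with $b_j=\lceil\log(b_{j-1}+1)\rceil$ bits. Then $f_5$ takes at most $\lambda=b_4+1=O(\log^{(4)}n)$ values, where $\log^{(4)}$ is the fourfold iterated logarithm.

Each $f_j$ is a sliding minimum with window length $w_j$, since for $j\geq1$
$$f_j(u)=\min_{t\in[u,u+w_j)}\operatorname{lcp}\big(f_{j-1}(t),f_{j-1}(t+1)\big).$$
If $u\le u'\le u''\le u+w_j$, the window of $u'$ is covered by those of $u$ and $u''$. Hence
$$f_j(u')\ge\min\{f_j(u),f_j(u'')\}.\tag{1}$$
Thus, on any interval $[u,u+w_j]$, the function $f_j$ is first nondecreasing and then nonincreasing. In particular, each value occupies at most two *runs* there, a run being a maximal interval on which the function is constant.

**Lemma 4.** If $f_5$ is constant on $[u,u+2\gamma]$, then so is $f_0$.

*Proof.* Suppose $f_j$ has constant value $d$ on this interval, where $j\ge1$. If $d=b_{j-1}$, then $f_{j-1}$ is constant there too.

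Otherwise, all values of $f_{j-1}$ on $[u,u+3w_j]$ share their first $d$ bits. The next bit changes within each of the three intervals $[u+iw_j,u+(i+1)w_j]$, for $i=0,1,2$. It therefore takes the values $1,0,1$ in this order. Since $3w_j\le w_{j-1}$, this contradicts (1) for $f_{j-1}$.

Apply this argument for $j=5,\dots,1$. ∎

Put $\Delta=\lceil\gamma/\lambda\rceil$. Let $r(u)$ be the largest $r\le2\gamma$ such that $f_5$ is constant on $[u-r,u]$. Call $u$ a *candidate* if $\Delta$ divides $r(u)$. Its *label* is $(f_5(u),r(u)/\Delta)$. All labels belong to a fixed set $\Lambda$ of size $O(\lambda^2)$.

Fix a linear order $\pi$ on $\Lambda$, shared by both documents and chosen later. Let $\varphi(u)$ be the leftmost candidate with $\pi$-smallest label in $[u,u+2\gamma)$, if there is one. It depends only on $\pi$ and the values of $f_0$ on $[u-2\gamma,u+3\gamma]$.

### 3.2 The lists

Three rules define $A(v)$.

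**(A)** Include one position in $[v,v+\tau)$ whose key is $f_0(v)$.

**(B)** Suppose $S[v,v+100\gamma)$ has smallest period $p\le40\gamma$. Extend it with period $p$ as far as possible, but by at most $3\ell$ letters in each direction, obtaining $S[x,y)$. Let $z\in[x,x+p)$ minimize $S[z,z+p)$. Include $x,y,z,z+p$.

**(C)** Call $v$ *monotone* if the sequence $f_0(v-\gamma),f_0(v),f_0(v+\gamma),\dots,f_0(v+7\gamma)$ is strictly monotone. In that case, include the distinct positions $\varphi(u)$ for $u\in[v+2\gamma,v+3\gamma)$.

**Lemma 5.** For monotone $v$, all positions $\varphi(u)$ in rule (C) exist. Their number $Y$ is $O(\lambda)$. If $\pi$ is uniformly random, then $\mathbb E[Y^2]=O(1)$.

*Proof.* The windows $[u,u+2\gamma)$ in rule (C) all lie in $U=[v+2\gamma,v+5\gamma)$ and contain $M=[v+3\gamma,v+4\gamma)$.

For $t\in U$, the interval $[t-2\gamma,t]$ contains two multiples of $\gamma$ with different $f_0$-values. Lemma 4 gives $r(t)<2\gamma$. Along $U$, the function $r$ therefore either increases by one or resets to zero. So every $\Delta$ consecutive positions of $U$ contain a candidate, and $M$ contains at least $\lfloor\gamma/\Delta\rfloor\ge1$ candidates.

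By (1), each value of $f_5$ occupies $O(1)$ runs in $U$. A label occurs at most once per run, so each label occurs $O(1)$ times in $U$.

There are $O(\min\{\lambda,\gamma\})$ runs in $U$, and a run with $m$ positions in $U$ has at most $1+m/\Delta$ candidates there. Since
$$\tfrac12\min\{\lambda,\gamma\}\le\gamma/\Delta\le\lambda,$$
the interval $U$ contains $O(\gamma/\Delta)=O(\lambda)$ candidates. It also follows that a fraction at least $c$ of the distinct labels in $U$ occur in $M$, for an absolute constant $c>0$.

Let $X$ count the labels in $U$ that precede every label in $M$. For random $\pi$, we have $\Pr[X\ge t]\le(1-c)^t$. Each $\varphi(u)$ has one of these $X$ labels or the smallest label in $M$. Hence $Y=O(X+1)$, and $\mathbb E[Y^2]=O(1)$. ∎

**Lemma 6.** Property 3 of Theorem 3 holds for every order $\pi$.

*Proof.* The keys at offsets $[0,2\tau)$ of $W$ lie inside $W$, because $2\tau+\kappa\le\ell$.

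*Case 1: two of these keys are equal.* Then $W$ has a fragment $F$ of length greater than $128\gamma$ with smallest period $p\le40\gamma$. Every occurrence of $F$ contains $S[v,v+100\gamma)$ for some grid point $v$. By the Fine–Wilf periodicity lemma, that fragment also has smallest period $p$, so rule (B) applies.

If $W$ does not have period $p$, the periodic extension of $F$ stops inside $W$ on at least one side. Rule (B) includes this boundary, at the same offset, in every occurrence.

If $W$ has period $p$, take its leftmost occurrence $i$ in each document. The periodic extension starts at some $x\in(i-p,i]$, since otherwise $W$ would also occur at $i-p$. Let $d\in[0,p)$ minimize $W[d,d+p)$. The $p$ rotations of the period are distinct, and $i+d\in[x,x+2p)$. Thus $i+d\in\{z,z+p\}$ in both documents.

*Case 2: these keys are distinct.* The values of $f_0$ at offsets $[0,\tau]$ are the same in every occurrence of $W$.

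Suppose they are constant on some $\gamma$ consecutive offsets. Each occurrence has a grid point among those offsets. Rule (A) then selects the unique offset in $[0,2\tau)$ carrying that key.

Otherwise, (1) shows that $f_0$ is monotone on one of the offset intervals $[0,10\gamma]$ and $[10\gamma,20\gamma]$. Call this interval $H$ and its midpoint $u$. Values at distance $\gamma$ in $H$ are different.

In each occurrence, choose the grid point whose offset $v$ satisfies $u\in[v+2\gamma,v+3\gamma)$. Then $[v-\gamma,v+7\gamma]\subseteq H$, so rule (C) includes $\varphi(u)$. Its offset is the same in both occurrences, because $[u-2\gamma,u+3\gamma]\subseteq H$. ∎

### 3.3 Comparing many keys with one key

It remains to compute rule (C) without storing $f_0$ or $f_1$.

Fix a key $P$. Let $z(i)$ and $z^*(i)$ be the lengths of the longest common prefix of $K_i$ and $P$ in letters and in bits, respectively. Write

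- $K_i=_hP$ if $z^*(i)\ge h$;
- $K_i<_hP$ if $K_i<P$ and $z^*(i)<h$.

**Lemma 7.** Let $I$ be an interval of $O(\kappa)$ positions. In $O(\kappa)$ time and $O(1)$ words, we can emit a stream of positions $i\in I$, each with $z^*(i)$ and the result of comparing $K_i$ with $P$. For every $h$ simultaneously, the stream includes the first and last positions satisfying $K_i=_hP$, and the first and last satisfying $K_i<_hP$, whenever they exist.

*Proof.* Let $m\le\kappa$ be a power of two and let $C$ be an interval of at most $m$ positions. We first give an $O(m)$-time *test* of $C$ that

- (a) decides whether some $i\in C$ has $K_i<P$ and $z(i)<m$;
- (b) lists each $i\in C$ with $z(i)\ge m$, together with $\min\{z(i),2m\}$.

Part (a) follows from (F2). For (b), list the occurrences of $P[0,m)$ starting in $C$ from left to right, using (F1). Let $p$ be the smallest period of $P[0,m)$. If $p>m/2$, there are at most two occurrences, and we extend them directly.

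Suppose $p\le m/2$. Let $e$ be the length of the longest prefix of $P[0,\min\{2m,\kappa\})$ with period $p$. For an occurrence $i$, define $e(i)$ in the same way for $S[i,\max C+3m)$. The endpoint $i+e(i)$ is nondecreasing in $i$, so one forward scan computes all these values.

If $e(i)\ne e$, the required value is $\min\{e(i),e\}$. If $e(i)=e$, we extend directly. Two occurrences at distance at most $m/2$ overlap in at least $p$ letters, so they have the same endpoint $i+e(i)$. Thus $e(i)=e$ holds at most twice. This proves (b).

Whenever we test an interval, we emit its positions with $m\le z(i)<2m$. For these, $z(i)$ is known exactly, and (F3) gives $z^*(i)$ and the comparison in constant time. We also emit all positions with $z(i)=0$ by a direct scan.

To find the last positions, perform two scans. Each starts with the whole interval $I$ and proceeds in stages. In stage $m$, repeatedly test the last $m$ remaining positions, or all of them if fewer remain. If the stopping condition holds, move to the next stage. Otherwise, discard the tested positions.

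| Relation | Stages | Stopping condition |
|---|---|---|
| $=_h$ | $m=1,2,4,\dots,\kappa$ | some tested $i$ has $z(i)\ge2m$ |
| $<_h$ | $m=\kappa,\kappa/2,\dots,1$ | some tested $i$ has $K_i<P$ and $z(i)<m$ |

Each scan takes $O(|I|+\sum_m m)=O(\kappa)$ time.

Fix $h$ and one of the relations. Let $i^*$ be the last position satisfying it, and suppose $m\le z(i^*)<2m$. In every stage before $m$, the position $i^*$ meets the stopping condition, so it is not discarded. In stage $m$, every position meeting the stopping condition satisfies the chosen relation. No such position lies to the right of $i^*$. The stage therefore reaches $i^*$ and emits it.

For first positions, run the same scans from the left end of $I$. ∎

### 3.4 Computing a list

**Lemma 8.** Given $\pi$, any list $A(v)$ can be computed in $O(\ell)$ time and $O(\log n)$ words.

*Proof.* Rules (A) and (B), and the test whether $v$ is monotone, follow from (F1) and (F2).

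Assume $v$ is monotone. It suffices to compute the runs of $f_5$ on $[v,v+5\gamma]$. We can then list the $O(\lambda)$ candidates and apply a standard sliding-minimum scan.

If $\gamma\le\log n$, the relevant fragment has $O(\gamma)=O(\log n)$ letters. Rank them using (F3) and apply (F4). We can then compare keys and find their common prefixes in bits in constant time. Compute $f_0,\dots,f_5$ explicitly by sliding minima, in $O(\gamma)$ time and words.

Now let $\gamma>\log n$. Then $b_1=O(\log\gamma)$, so any time polynomial in $b_1$ is $O(\gamma)$.

*Step 1: $f_0$ is monotone on $J=[v,v+6\gamma]$.* Suppose the samples in rule (C) increase. For $t\in J$, apply (1) to $t,\ v+6\gamma,\ v+7\gamma$. This gives $f_0(t)\le f_0(v+6\gamma)$. For $t\le t'$ in $J$, applying (1) to $t,\ t',\ v+6\gamma$ now gives $f_0(t)\le f_0(t')$. The decreasing case is symmetric.

*Step 2: only $O(b_1)$ thresholds of $f_1$ matter.* Cover $[v,v+5\gamma+w_2]$ by the $O(1)$ intervals $[x-w_2,x]$, where $x=v+w_2,v+2w_2,\dots,v+5\gamma+w_2$. Fix one such $x$. By Step 1,
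$$a:=f_1(x)=\operatorname{lcp}\big(f_0(x),f_0(x+w_1)\big),$$
measured in bits. We compute $a$ in $O(\gamma)$ time using (F2).

For $q\in[0,b_1]$, let $[h_q,h'_q)$ be the interval of $b_1$-bit integers sharing their first $q$ bits with $a$. For $u\in[x-w_2,x]$, the interval $[u,u+w_2]$ contains $x$. Hence
$$f_2(u)\ge q\iff h_q\le f_1(u')<h'_q\ \text{ for all }u'\in[u,u+w_2].\tag{2}$$
Put $P=f_0(x+w_2)$. For $u'\in[x-w_2,x+w_2]$, the interval $[u',u'+w_1]$ lies in $J$ and contains $x+w_2$. Hence
$$f_1(u')\ge h\iff f_0(t)=_hP\ \text{ for all }t\in[u',u'+w_1].\tag{3}$$
It therefore suffices to find $E_h=\{t\in J:f_0(t)=_hP\}$ for the $O(b_1)$ thresholds $h_q$ and $h'_q$.

*Step 3: compute the sets $E_h$.* We have $t\in E_h$ exactly when the window $[t,t+\tau)$ contains a key $=_hP$ and no key $<_hP$. This window consists of a suffix of $I_1=[v,v+\tau)$ and a prefix of $I_2=[v+\tau,v+\tau+6\gamma)$.

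Thus $E_h$ is a union of $O(1)$ intervals. It is determined by the last position in $I_1$ and the first position in $I_2$ satisfying each of the two relations.

Run Lemma 7 on $I_1$ and on $I_2$. Classify each emitted position $i$ by whether $K_i<P$, and by the number of leading bits that the integers $z^*(i)$ and $a$ share. This takes constant time per position by (F3).

There are $O(b_1)$ classes. Within a class, all values $z^*(i)$ lie on the same side of each threshold. Keeping the first and last position of each class, separately for $I_1$ and $I_2$, therefore determines all required sets $E_h$.

*Step 4: finish.* Equations (3) and (2) give each set $\{u\in[x-w_2,x]:f_2(u)\ge q\}$ as $O(1)$ intervals. We thus obtain the $O(b_1)$ runs of $f_2$ on $[v,v+5\gamma+w_2]$.

Compute the runs of $f_3,f_4,f_5$ successively from these. Each function has $O(b_1)$ runs here, so this takes $b_1^{O(1)}$ time and $O(b_1)$ words. Since $w_3+w_4+w_5<w_2$, the result covers $[v,v+5\gamma]$. ∎

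**Proof of Theorem 3.** There are $|\Lambda|!=O(\log\log n)$ orders $\pi$, because $|\Lambda|\log|\Lambda|=o(\log^{(3)}n)$. For each order, compute $\sum_v(1+|A(v)|)^2$ in $O(n)$ time using Lemma 8. Keep the best order. By Lemma 5, its sum is $O(n/\ell)$. Lemmas 5, 6 and 8 give the remaining claims. ∎

## 4. Sorting anchors without storing them

Fix $\ell$ and $s\ge\log n$. Let $G$ be the largest power of two not exceeding $\min\{\log n,s^{1/3}\}$, and put
$$k=\left\lceil1+\log G+\frac{\log s}{\ell}\right\rceil.$$

A *collection* consists of a range of consecutive grid points from each document, with at most $sGk$ grid points in total. Its *items* are the entries of their lists, identified by grid point and list index. Its *weight* is
$$\omega=\sum_v(1+|A(v)|)^2,$$
where the sum covers its grid points.

A *sort key* is a string of length $O(\ell)$ with an $O(1)$-word representation that allows constant-time letter access. We require this representation to be computable from the item's position in $O(\ell)$ time. An integer counts as a one-letter key. Appending item identifiers makes all keys distinct.

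**Lemma 9.** The items of a collection can be streamed in sorted order in $O(k\ell\omega)$ time and $O(s)$ words.

*Proof.* Divide the grid points into at most $sG$ groups of $k$, the last possibly smaller. For group $j$, put $\mu_j=\sum_{v\text{ in group }j}(1+|A(v)|)$. Using Cauchy–Schwarz for the second inequality,
$$\sum_j\mu_j\le\omega,\qquad\sum_j\mu_j^2\le k\omega.\tag{4}$$
Make the groups the leaves of at most $s$ binary trees of height $\log G$, omitting empty subtrees. For a node $Z$, let $\mu_Z$ be the sum of $\mu_j$ over its leaves.

An item is *live* if it has not yet been output. We test this in $O(\ell)$ time by comparison with the last output item.

*Hints.* A node at height $h$ stores a flag saying whether its subtree has a live item. If it does, the node also stores the following information about its smallest live item:

- its group within the subtree, using $h$ bits;
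- the index of its grid point within that group, modulo $4^h$, using $2h$ bits;
- its index modulo $4^h$ in the concatenation of that group's lists whose grid-point indices have this residue, using $2h$ bits.

These hints occupy $O\big(sG\sum_h(5h+1)/2^h\big)=O(sG)$ bits, which is $O(s)$ words.

To recover the item of node $Z$, generate the indicated lists one at a time. Among entries with the indicated index residue, take the smallest live one. This examines at most $1+\mu_Z/4^h$ lists and evaluates at most $1+\mu_Z/4^h$ keys. It costs
$$O\big(\ell(1+\mu_Z/4^h)\big).\tag{5}$$
The same bound covers recomputing a hint. At a leaf, scan the group. At an internal node, recover the children's items, choose the smaller, and generate the lists needed to determine its index.

*Output.* Keep the smallest live item of each tree explicitly in the structure of (F5). Repeatedly output the overall minimum, recompute the hints on its leaf-to-root path, and update that structure.

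*Time.* Including initialization, node $Z$ is recomputed at most $\mu_Z$ times. At height $h$, we have $\mu_Z^2\le2^h\sum_{j\text{ below }Z}\mu_j^2$. By (5), all nodes at this height cost
$$O\Big(\ell\sum_j\mu_j+\ell\,2^{-h}\sum_j\mu_j^2\Big).$$
There are $1+\log G\le k$ heights, so (4) bounds the total by $O(k\ell\omega)$. The structure of (F5) adds $O(\ell+\log s)=O(k\ell)$ time per item. ∎

## 5. Finding the best pair in three sorted passes

For an item $x$ at position $i$ of document $S$, let $\overrightarrow x=S[i,i+2\ell)$, and let $\overleftarrow x$ be the reverse of $S[i-2\ell,i)$. From now on, $\operatorname{lcp}$ is measured in letters. For items from different documents, define
$$\operatorname{score}(x,y)=\operatorname{lcp}(\overleftarrow x,\overleftarrow y)+\operatorname{lcp}(\overrightarrow x,\overrightarrow y).$$
Such a pair witnesses a common substring whose length is its score.

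Among $m=O(s)$ explicitly stored items, we can find a best pair in $O(m(\ell+\log s))=O(mk\ell)$ time and $O(s)$ words. Sort their strings with (F5), compare neighbours to build the compact trie, and apply (F6). Call this the *small solver*.

**Lemma 10.** A best pair in a collection can be found in $O(k\ell\omega)$ time and $O(s)$ words.

*Proof.* Let $M\le\omega$ be the number of items. If $M\le s$, use the small solver.

Otherwise, we divide each sorted stream into $B=\lceil M/s\rceil$ consecutive *batches* of at most $s$ items. By Theorem 3, $B=O(Gk\log\log n)$. Both $k$ and $\log\log n$ are $O(\log s)$. Therefore
$$B=\log^{O(1)}n,\qquad B^2=O(s^{2/3}\log^4s)=O(s).$$

*Pass 1.* Sort by $\overleftarrow x$ and run the small solver on every batch. Keep the left string of each batch's last item as a *left splitter*.

*Pass 2.* Do the same with $\overrightarrow x$, obtaining *right splitters*.

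Build the compact tries of the two splitter sets, using (F3) for constant-time child lookup. For any item $x$, we can now compute in $O(\ell)$ time:

- the maximum common-prefix length $a(x)$ of $\overleftarrow x$ with a left splitter, and a splitter $\alpha(x)$ attaining it;
- the corresponding length $a'(x)$ and splitter $\alpha'(x)$ for $\overrightarrow x$.

The *cell* of $x$ is the triple consisting of its document, $\alpha(x)$ and $\alpha'(x)$. There are at most $2B^2=O(s)$ cells.

*Pass 3.* Sort by decreasing $a'(x)$. For each cell, keep a *representative*: an item of maximum $a(x)$ among that cell's items in earlier batches, if there is one. Run the small solver on the current batch together with all representatives. Then update the representatives.

Return the best pair found in any pass. The three sorts cost $O(k\ell\omega)$ by Lemma 9. The remaining work costs $O(Bsk\ell)=O(Mk\ell)$. The space is $O(s)$ words.

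For correctness, let $(x,y)$ be a best pair, and put
$$t=\operatorname{lcp}(\overleftarrow x,\overleftarrow y),\qquad t'=\operatorname{lcp}(\overrightarrow x,\overrightarrow y).$$
If $x$ and $y$ share a batch in any pass, we are done.

Otherwise, some left splitter lies lexicographically between $\overleftarrow x$ and $\overleftarrow y$, possibly equal to one of them. It shares their first $t$ letters, so $a(x),a(y)\ge t$. Similarly, $a'(x),a'(y)\ge t'$.

Say $x$ precedes $y$ in Pass 3. Let $z$ be the representative of $x$'s cell when $y$'s batch is processed.

We have $a(z)\ge a(x)\ge t$. Hence $\overleftarrow z$, $\alpha(x)$, $\overleftarrow x$ and $\overleftarrow y$ share their first $t$ letters.

Since $z$ precedes $y$, we also have $a'(z)\ge a'(y)\ge t'$. Hence $\overrightarrow z$, $\alpha'(x)$, $\overrightarrow x$ and $\overrightarrow y$ share their first $t'$ letters.

Finally, $z$ belongs to the same document as $x$. The small solver therefore considers the pair $(z,y)$, whose score is at least $t+t'$. ∎

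## 6. Proof of Theorem 1

For a power of two $\ell\le n$, define $\mathrm{Solve}(\ell)$ as follows. Apply Theorem 3. Split each document's grid points into consecutive pieces of $\lfloor sGk/2\rfloor$ points, the last possibly smaller. Apply Lemma 10 to every pair of pieces from different documents, and return the longest substring witnessed.

By property 3 of Theorem 3, if $L\ge\ell$, the result has length at least $\min\{L,2\ell\}$. Thus $\mathrm{Solve}(\ell)$ decides whether $L\ge\ell$. It returns an LCS when $\ell\le L<2\ell$.

Each piece belongs to $O(1+n/(\ell sGk))$ pairs, and the weights of all pieces sum to $O(n/\ell)$. Including preprocessing, the time is
$$O\!\left(n\log\log n+\Big(1+\frac{n}{\ell sGk}\Big)kn\right)
=O\!\left(\frac{n^2}{\ell sG}+n\log\log n+\frac{n\log n}{\ell}\right).\tag{6}$$

Let $\ell_0$ be the least power of two that is at least $\max\{n/(sG),\log n\}$. Run $\mathrm{Solve}(\ell_0)$.

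*If $L\ge\ell_0$,* binary search among the powers of two in $[\ell_0,n]$ for the largest $\ell\le L$. This uses $O(\log\log n)$ calls. By (6), each costs $O(n\log\log n)$.

*If $L<\ell_0$,* repeatedly halve $\ell$ until a substring of length at least $\ell$ is found. If this fails at $\ell=1$, return the empty string. The first and third terms of (6) sum geometrically to
$$O\!\left(\frac{n^2}{LsG}+\frac{n\log n}{L}\right).$$
Put $X=\max\{1,n/(LsG)\}$. There are $O(\log X+\log\log n)$ calls. Since
$$\log X\cdot\log\log n\le\log^2X+(\log\log n)^2=O\big(X+(\log\log n)^2\big),$$
the middle terms of (6) sum to $O\big(n^2/(LsG)+n(\log\log n)^2\big)$.

All calls reuse the same $O(s)$ words, and $G=\Theta(\min\{\log n,s^{1/3}\})$. This proves Theorem 1. ∎

## 7. Proof of Theorem 2

We use the Set Intersection algorithm of Lyu and Zhu [14, Theorem 2], which builds on Beame, Clifford and Machmouchi [17]. Its input is two read-only lists of $N$ integers of size $N^{O(1)}$, neither containing duplicates. For $s\le N$, it finds all common elements with high probability in $\tilde O(N^{3/2}/\sqrt s)$ time and $\tilde O(s)$ space, without a random oracle. It works by collision finding, so it finds each common element together with its two indices.

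Try powers of two $\ell\le n$ in decreasing order, applying Theorem 3 to each. The distinct anchors in any length-$\ell$ interval can be listed in $\tilde O(\ell)$ time, since they come from $O(1)$ lists. Allocate $O(\log\log n)$ slots per interval. Each document's distinct anchors then form an implicit array of $N=\tilde O(n/\ell)$ slots, some of them empty.

For each of the two directions, give an anchor the string of the $\lceil\ell/2\rceil$ letters on that side of it. Give unique dummy values to empty slots and to strings that leave the document. While $\ell>L/2$, the hypothesis of the theorem ensures that neither array has duplicates.

Use Karp–Rabin fingerprints followed by universal hashing to map these values to integers of size $N^{O(1)}$. This map is injective on the values present with probability at least $9/10$. Each array access costs $\tilde O(\ell)$.

Run the Set Intersection algorithm with space parameter $\min\{s,N\}$, stopping it at its time bound. Compute the score of each reported pair by direct comparison. Repeat $O(\log n)$ times independently, and keep the best pair. The cost at this scale is
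$$\tilde O\big(\ell(N+N^{3/2}/\sqrt s)\big)=\tilde O\big(n+n^{3/2}/\sqrt{s\ell}\big).$$

Stop after the first scale that yields a score of at least $\ell$. This cannot happen while $\ell>L$.

At the scale with $\ell\le L<2\ell$, property 3 gives an anchor pair of score $L$. This pair agrees on at least $\lceil\ell/2\rceil$ letters in one direction, so it is reported with high probability. Summing over the scales proves Theorem 2. ∎

**Remark.** We do not know how to remove the hypothesis of Theorem 2. Even for $L\le1$, LCS includes deciding whether two lists with arbitrary duplicates intersect, and the theorem of [14] does not cover such lists. For constant $L$ and $s\ge\log^3n$, Theorem 1 gives $O(n^2/b+n\log n)$ time with $b=\Theta(s\log n)$ bits. This matches the deterministic sorting tradeoff of [15].
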